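\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gdtt}{\textsf{GDTT}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Base}{\Set^{\T}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\clock}{\mathsf{clock}}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\prev}{\mathsf{prev}}
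\newcommand{\fix}{\mathsf{fix}}
\newcommand{\tick}{\mathrm{tick}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\els}{{\textstyle\int}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\one}[1]{\langle #1\rangle}

\title{Modelling guarded dependent type theory using supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bizjak and M{\o}gelberg proved that Guarded Dependent Type Theory (\gdtt), including its clock irrelevance axiom and its universes indexed by sets of clocks, has a model in covariant presheaves over a category of time objects. We give a simpler proof, based on the nominal notion of support.

Types are interpreted as families whose members depend on no more clocks than their indices do. The universe indexed by $\Delta$ is cut out of a single Hofmann--Streicher universe by requiring support in $\Delta$. Universe inclusions are then inclusions of subsets and a type has at most one code, so the equations relating inclusions to type operations hold automatically. A short final step makes all types internally right orthogonal to the object of clocks, as they are in the original model.
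\end{abstract}

\section{Introduction}

A type theory that is to serve as a logic can admit a recursive definition of an infinite object only if the definition is productive. Guarded recursion \citep{Nakano} makes this a matter of type checking. A modality $\later$ marks data that will arrive after one time step, and a recursive definition of an element of $A$ may refer to itself at the type $\later A$. This paper is about how to construct a denotational model of these principles in the presence of dependent types and universes.

\subsection{Clocks and universes}

To obtain coinductive types from guarded ones, \citet{AM} attach a clock $\kappa$ to the modality and allow quantification over clocks. If $\mathsf{Str}^\kappa=\mathsf{Nat}\times\later^\kappa\mathsf{Str}^\kappa$, then $\forall\kappa.\mathsf{Str}^\kappa$ is the type of ordinary streams. The encoding relies on the \emph{clock irrelevance axiom}, by which a term of type $\forall\kappa.A$ is constant if $A$ does not mention $\kappa$.

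The axiom conflicts with having one universe closed under all the modalities, because $\kappa\mapsto\later^\kappa A$ would be a non-constant map into it. The type theory \gdtt{} \citep{GDTT} therefore has a universe $\U_\Delta$ for each finite set $\Delta$ of clocks, closed under $\later^\kappa$ for $\kappa\in\Delta$. For $\Delta\subseteq\Delta'$ there is a map $\U_\Delta\to\U_{\Delta'}$, which must commute with all type operations up to equality.

The main result of \citet{BM} is that all of this can be modelled in a presheaf category $\Base$, with each type internally right orthogonal to an object of clocks $\Cl$. We state their result as Theorem~\ref{thm:main} and give a new proof of it.

\subsection{A model based on supports}

Most of the original proof is spent on two tasks. The first is to develop the orthogonality condition and show that the type formers preserve it. The second is to construct the universes. Each of these is built in its own slice category, and codes are obtained from a classification lemma valid in certain contexts. One must then construct the maps between universes, show that universes, maps and codes do not depend on how a set of clocks is enumerated, and show that each code commutes with the maps.

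The second task would largely disappear if the universes were subobjects of one fixed universe. The universes of \citet{BM} are not, since the maps between them need not be injective. They are designed so that adding a fresh clock acts \emph{bijectively} on every type, and this is more than the clock irrelevance axiom asks for.

We use a weaker, purely equational condition. A set $S$ of clocks \emph{supports} a member $x$ of a presheaf if morphisms that agree on $S$ act equally on $x$. The model consists of two definitions.
\begin{itemize}
\item A type over $\Gamma$ is a family $A$ such that every support of $\gamma$ also supports $(\gamma,a)$, for all $a\in A(\gamma)$. We call such families \emph{tight}.
\item The universe $\U_\Delta$ consists of the tight members of the standard presheaf universe that are supported by $\Delta$.
\end{itemize}
Closure of tight families under dependent products is a computation of a few lines. Closure of the universes under the type operations then follows because natural transformations preserve supports. The inclusions are identity functions on codes, so no coherence problem is left.

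This validates every rule of \gdtt. To obtain orthogonality as well, it suffices to evaluate each type after adding a clock with no ticks left.

\subsection{Related work}

The closest work is that of \citet{BM}. From it we take the category $\Base$, the object of clocks, the formulas for $\later$ and fixed points, the description of clock quantification by sequences, and the idea of treating each type operation in a generic context. Sections~\ref{sec:presheaf} and~\ref{sec:delayed} are thus a condensed account of their constructions, which extend the single clock model of \citet{trees}. The new argument is in Sections~\ref{sec:support}, \ref{sec:universes} and~\ref{sec:invariance}. We assume none of their lemmas. Their comparison of $\Base$ with an earlier family of categories is independent of the model construction, and we do not revisit it.

The later models of Clocked Type Theory by \citet{MMV} and \citet{beyond} reuse the universes of Bizjak and M{\o}gelberg. \citet{PS} give a universal property for multi-clock toposes. \citet{KMV} drop the irrelevance axiom and prove it for particular types instead. \citet{SH} avoid indexing universes by clocks, in an operational model with clock intersection types. They discard the empty time object to obtain irrelevance for propositions, and the restriction we use in Section~\ref{sec:invariance} is of the same kind.

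Supports come from nominal sets \citep{GP}; the version for renamings that may identify names is studied by \citet{GH}. It is known that injective decoding makes the equations of a cumulative hierarchy automatic. \citet{SS} develop this systematically for hierarchies indexed by size, in the tradition of \citet{Coquand}. What we add is a notion of smallness indexed by clocks to which that observation applies, and whose universes are themselves clock irrelevant.

\subsection{Overview}

Section~\ref{sec:syntax} recalls the core of \gdtt. Section~\ref{sec:presheaf} states the theorem and models the core apart from clock irrelevance, which is the subject of Section~\ref{sec:support}. Sections~\ref{sec:delayed} and~\ref{sec:universes} add delayed substitutions and universes, and Section~\ref{sec:interp} assembles the model. Section~\ref{sec:invariance} recovers orthogonality.

\section{The core type theory}
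\label{sec:syntax}

We use the presentation of \gdtt{} given by \citet{BM}. It extends dependent type theory with $\Pi$- and $\Sigma$-types, both with $\beta$- and $\eta$-rules, and identity types with equality reflection. Contexts may contain assumptions $\kappa:\clock$, although $\clock$ is not a type. The only clocks are variables; a clock constant is treated as an extra variable at the start of every context.

The type $\forall\kappa.A$, with abstraction $\Lambda\kappa.t$ and application $t[\kappa']$, has the typing, $\beta$- and $\eta$-rules of a dependent product over $\clock$. The remaining rules of the core are in Figure~\ref{fig:core}. Here and below, every clock that occurs free in a judgement is assumed to be declared in its context.

\begin{figure}[ht]
\begin{mathpar}
\inferrule{\Gamma\vdash A\type}{\Gamma\vdash\later^\kappa A\type}\and
\inferrule{\Gamma\vdash t:A}{\Gamma\vdash\nxt^\kappa t:\later^\kappa A}\and
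\inferrule{\Gamma,x:\later^\kappa A\vdash t:A}{\Gamma\vdash\fix^\kappa x.t:A}\and
\inferrule{\Gamma,\kappa:\clock\vdash t:\later^\kappa A}{\Gamma\vdash\prev\,\kappa.t:\forall\kappa.A}\and
\inferrule{\Gamma\vdash t:\forall\kappa.A\\ \kappa\text{ not free in }A}{\Gamma\vdash t[\kappa']=t[\kappa'']:A}
\end{mathpar}
\begin{gather*}
\fix^\kappa x.t=t[\nxt^\kappa(\fix^\kappa x.t)/x]\\
\prev\,\kappa.\nxt^\kappa t=\Lambda\kappa.t\qquad\qquad
\nxt^\kappa((\prev\,\kappa.t)[\kappa])=t
\end{gather*}
\caption{Guarded recursion and clock irrelevance.}
\label{fig:core}
\end{figure}

\section{The presheaf category}
\label{sec:presheaf}

A \emph{time object} is a finite set $E$ of clock names, taken from a fixed countably infinite set, with a function $\delta_E:E\to\NN$ counting the ticks left on each clock. A morphism $\sigma:E\to F$ is a function such that $\delta_F\circ\sigma\le\delta_E$. These form a category $\T$, in which disjoint unions are coproducts. We write $\one n$ for a time object with a single clock, which has $n$ ticks, and
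\[
\iota_n:E\to E+\one n
\]
for the inclusion. The added clock is called $\nu$, and its name is chosen independently of $n$.

A \emph{presheaf} is a functor $\Gamma:\T\to\Set$, and we write $\sigma\gamma$ for $\Gamma(\sigma)(\gamma)$. If $\gamma\in\Gamma(E)$ we call $E$ the \emph{stage} of $\gamma$. The representable presheaves are $yE=\T(E,-)$, and the \emph{object of clocks} is $\Cl(E)=E$.

\subsection{Families and models}
\label{sec:families}

We recall the standard category with families on a presheaf category \citep{Hofmann}. Let $\els\Gamma$ be the category of elements of $\Gamma$, with morphisms $\sigma:\gamma\to\sigma\gamma$. A \emph{family} over $\Gamma$ is a functor $A:\els\Gamma\to\Set$. An \emph{element} of $A$, or of any set-valued functor, is a choice of $t(\gamma)\in A(\gamma)$ such that $\sigma\,t(\gamma)=t(\gamma')$ for all $\sigma:\gamma\to\gamma'$. Reindexing along $g:\Gamma'\to\Gamma$ is precomposition, written $A[g]$ and $t[g]$. The presheaf $\Gamma.A$ consists of the pairs $(\gamma,a)$ with $a\in A(\gamma)$, and has projections $\p$ and $\q$. Any presheaf can be regarded as a family over $\Gamma$, so that for example $\Gamma.\Cl=\Gamma\times\Cl$.

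We use two known facts, both valid over any small category. The first \citep{Hofmann} is that the following families model $\Pi$-, $\Sigma$- and extensional identity types, and that all the associated operations commute with reindexing.
\begin{align*}
\Pi(A,B)(\gamma)&=\{(f_\sigma(a)\in B(\sigma\gamma,a))_{\sigma,\;a\in A(\sigma\gamma)}\mid \tau\,f_\sigma(a)=f_{\tau\sigma}(\tau a)\}\\
\Sigma(A,B)(\gamma)&=\{(a,b)\mid a\in A(\gamma),\ b\in B(\gamma,a)\}\\
\Id_A(t,u)(\gamma)&=\{\star\mid t(\gamma)=u(\gamma)\}
\end{align*}
In the first line $\sigma$ ranges over the morphisms out of the stage of $\gamma$, and the action is $(\sigma f)_\tau=f_{\tau\sigma}$. We interpret $\forall\kappa.A$ as $\Pi(\Cl,A)$.

For the second fact \citep{HS}, fix a Grothendieck universe containing $\T$, and call a family \emph{small} if its values lie in it. Small families are closed under $\Pi$ and $\Sigma$. Let $\V(E)$ be the set of small families over $yE$, with action given by reindexing, and let $\El(X)=X(\id)$. Then $c\mapsto\El[c]$ is a \emph{bijection} from morphisms $\Gamma\to\V$ to small families over $\Gamma$. Its inverse is given by $\code A(\gamma)=A[\hat\gamma]$, where $\hat\gamma:yE\to\Gamma$ corresponds to $\gamma\in\Gamma(E)$.

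\begin{definition}
\label{def:model}
A \emph{model of \gdtt{} in $\Base$} consists of a class of families closed under reindexing, called \emph{types}, and an operation for each formation and typing rule of Sections~\ref{sec:syntax}, \ref{sec:delayed} and~\ref{sec:universes}. In these rules contexts are read as presheaves, the two forms of context extension as $\Gamma.A$ and $\Gamma\times\Cl$, terms as elements, and clocks as morphisms $\Gamma\to\Cl$. The operations must commute with reindexing and satisfy all the equality rules, in both cases up to equality.
\end{definition}

A family $A$ over $\Gamma$ is \emph{invariant under clock introduction} if all the maps $\iota_n:A(\gamma)\to A(\iota_n\gamma)$ are bijections. It is \emph{internally right orthogonal} to a presheaf $X$ if, for every $g:Y\to\Gamma$, each element of $A[g][\p]$ over $Y\times X$ is $t[\p]$ for a unique element $t$ of $A[g]$. This says that every commutative square from a projection $Y\times X\to Y$ to $\p:\Gamma.A\to\Gamma$ has a unique diagonal filler.

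\begin{theorem}
\label{thm:main}
\gdtt{} has a model in $\Base$. The model can be chosen so that every type is invariant under clock introduction and internally right orthogonal to $\Cl$.
\end{theorem}

\subsection{Modelling later and fixed points}

To avoid case distinctions, let $\Gamma_\top$ be the category $\els\Gamma$ with a new terminal object $\top$ freely adjoined. We extend families, elements and morphisms of presheaves by $A(\top)=\{\star\}$, $t(\top)=\star$ and $g(\top)=\top$. Identifying $(\top,\star)$ with $\top$, the category $(\Gamma.A)_\top$ is the category of elements of the extended $A$.

Let $\kappa:\Gamma\to\Cl$. For $\gamma\in\Gamma(E)$ put $|\gamma|=\delta_E(\kappa(\gamma))$. We define a morphism $\tick_\gamma:\gamma\to\gamma^-$ in $\Gamma_\top$. If $|\gamma|>0$, it is the identity function from $E$ to the time object $E^-$ that has one tick fewer on $\kappa(\gamma)$. If $|\gamma|=0$ or $\gamma=\top$, it is the unique morphism to $\gamma^-=\top$.

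Suppose $\sigma:\gamma\to\gamma'$ and $\gamma'^-\ne\top$. Then $|\gamma|\ge|\gamma'|>0$. Since $\sigma$ maps $\kappa(\gamma)$ to $\kappa(\gamma')$, the same function is a morphism $\sigma^-:\gamma^-\to\gamma'^-$. If $\gamma'^-=\top$ there is only one choice of $\sigma^-$. This makes $(-)^-$ an endofunctor of $\Gamma_\top$, and we put
\[
\later^\kappa A=A\circ(-)^-\qquad\qquad\nxt^\kappa t=t\circ(-)^-.
\]
Both commute with reindexing along $g:\Gamma'\to\Gamma$, because $g$ commutes with the functors $(-)^-$ associated with $\kappa\circ g$ and $\kappa$.

\begin{lemma}
\label{lem:fix}
For each element $t$ of $A[\p]$ over $\Gamma.\later^\kappa A$ there is a unique element $u$ of $A$ such that $u=t[\langle\id,\nxt^\kappa u\rangle]$.
\end{lemma}

\begin{proof}
The equation reads $u(\gamma)=t(\gamma,u(\gamma^-))$, which determines $u$ by recursion on $|\gamma|$. We show that $\sigma\,u(\gamma)=u(\gamma')$ for $\sigma:\gamma\to\gamma'$, by induction on $|\gamma|$. We have $\sigma^-u(\gamma^-)=u(\gamma'^-)$, trivially if $\gamma'^-=\top$ and by the induction hypothesis otherwise. Hence $\sigma\,u(\gamma)=t(\gamma',u(\gamma'^-))=u(\gamma')$.
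\end{proof}

We interpret $\fix^\kappa x.t$ as $u$. By uniqueness this commutes with reindexing.

\subsection{Modelling the elimination of later}

Let $\omega^{\mathrm{op}}$ be the category with objects $\NN$ and one morphism $n\to m$ when $n\ge m$. Define
\[
J:\els\Gamma\times\omega^{\mathrm{op}}\to\els(\Gamma\times\Cl),\qquad J(\gamma,n)=(\iota_n\gamma,\nu),
\]
extending morphisms by $\nu\mapsto\nu$.

\begin{lemma}
\label{lem:prev}
Let $A$ be a family over $\Gamma\times\Cl$.
\begin{enumerate}
\item The map $t\mapsto t\circ J$ is a bijection from elements of $A$ to elements of $A\circ J$.
\item The map $\nxt^\q$ is a bijection from elements of $A$ to elements of $\later^\q A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $J(\gamma,n)\to(\gamma',\lambda)$ amounts to a morphism $\gamma\to\gamma'$ together with the inequality $n\ge\delta(\lambda)$. So $J$ has the right adjoint $R(\gamma',\lambda)=(\gamma',\delta(\lambda))$. Let $\varepsilon$ be the counit. An element $t$ satisfies $t(x)=\varepsilon_x\,t(JRx)$, so it is determined by $t\circ J$. Conversely, for an element $s$ of $A\circ J$, the formula $t(x)=\varepsilon_x\,s(Rx)$ defines an element of $A$ by naturality of $\varepsilon$, and $t\circ J=s$ by a triangle identity.

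For the second part, note that $J(\gamma,0)^-=\top$ and $J(\gamma,n+1)^-=J(\gamma,n)$. Write $s_n$ for $s(-,n)$. The elements of $(\later^\q A)\circ J$ are then exactly the sequences $(\star,s_0,s_1,\dots)$ with $s$ an element of $A\circ J$. Under the first part, $\nxt^\q$ becomes the bijection $(s_0,s_1,\dots)\mapsto(\star,s_0,s_1,\dots)$.
\end{proof}

We interpret $\prev\,\kappa.t$ as the abstraction of $(\nxt^\q)^{-1}(t)$. The two equations for $\prev$ say precisely that this is an inverse. Since $\nxt^\q$ commutes with reindexing in $\Gamma$, so does its inverse.

\section{Modelling clock irrelevance using supports}
\label{sec:support}

\begin{definition}
A subset $S\subseteq E$ \emph{supports} $\gamma\in\Gamma(E)$ if $\sigma\gamma=\tau\gamma$ whenever $\sigma,\tau:E\to F$ agree on $S$.
\end{definition}

Three properties follow at once. A superset of a support is a support. If $S$ supports $\gamma$, then it supports $g(\gamma)$ for every morphism of presheaves $g$. If $S$ supports $\gamma$, then $\rho(S)$ supports $\rho\gamma$ for every $\rho:E\to F$; in particular $\rho(E)$ always supports $\rho\gamma$.

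\begin{definition}
\label{def:tight}
A family $A$ over $\Gamma$ is \emph{tight} if for all morphisms $\rho:\gamma\to\gamma'$ and $\sigma,\tau:\gamma'\to\gamma''$ in $\els\Gamma$,
\[
\sigma\rho=\tau\rho\quad\text{implies}\quad A(\sigma)=A(\tau).
\]
\end{definition}

The link between the two definitions is the following construction, which sets aside the clocks outside $S$.

\begin{lemma}
\label{lem:span}
Suppose $S$ supports $\gamma\in\Gamma(E)$ and $\sigma,\tau:E\to F$ agree on $S$. There are morphisms $\rho:E\to G$, $\iota:F\to G$ and $\sigma',\tau':G\to F$ such that
\[
\sigma'\rho=\sigma,\qquad\tau'\rho=\tau,\qquad\sigma'\iota=\tau'\iota=\id,\qquad\rho\gamma=\iota\sigma\gamma.
\]
\end{lemma}

\begin{proof}
Take $G=F+E$, with first injection $\iota$, and put $\sigma'=[\id,\sigma]$ and $\tau'=[\id,\tau]$. Let $\rho$ be $\iota\sigma$ on $S$ and the second injection on $E\setminus S$. The last equation holds because $S$ supports $\gamma$.
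\end{proof}

\begin{lemma}
\label{lem:tight}
A family $A$ over $\Gamma$ is tight if and only if, for all $(\gamma,a)$ in $\Gamma.A$, every support of $\gamma$ supports $(\gamma,a)$.
\end{lemma}

\begin{proof}
Let $A$ be tight, let $S$ support $\gamma$, and let $\sigma,\tau$ agree on $S$. In the notation of Lemma~\ref{lem:span} we have $\rho a\in A(\iota\sigma\gamma)$ and $\sigma'\iota=\tau'\iota$. Tightness gives $\sigma a=\sigma'\rho a=\tau'\rho a=\tau a$.

Conversely, suppose $\sigma\rho=\tau\rho$. Then $\sigma$ and $\tau$ agree on the image of $\rho$. This image supports $\rho\gamma$, and so by assumption supports $(\rho\gamma,a)$ for each $a\in A(\rho\gamma)$. Thus $\sigma a=\tau a$.
\end{proof}

\begin{proposition}
\label{prop:closure}
\leavevmode
\begin{enumerate}
\item If $A$ is tight over $\Gamma$ and $H:\els\Gamma'\to\Gamma_\top$ is any functor, then $A\circ H$ is tight. In particular $A[g]$ and $\later^\kappa A$ are tight.
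\item The families $\Id_A(t,u)$ are tight, and $\Sigma(A,B)$ is tight if $A$ and $B$ are.
\item If $B$ is tight, then $\Pi(A,B)$ is tight for any family $A$, including $A=\Cl$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The implication in Definition~\ref{def:tight} remains true in $\Gamma_\top$, as parallel morphisms into $\top$ are equal. Functors preserve the equation $\sigma\rho=\tau\rho$.

(2) The values of $\Id_A(t,u)$ have at most one member. For $\Sigma$, apply Lemma~\ref{lem:tight} to $A$ and then to $B$.

(3) We use Lemma~\ref{lem:tight}. Let $S$ support $\gamma$ and let $f\in\Pi(A,B)(\gamma)$. Agreement on $S$ is preserved by postcomposition, so it suffices to show that $f_\sigma(a)=f_\tau(a)$ whenever $\sigma,\tau$ agree on $S$ and $a\in A(\sigma\gamma)$. In the notation of Lemma~\ref{lem:span} we have $\iota a\in A(\rho\gamma)$, and $f_\rho(\iota a)$ lies in $B(\iota(\sigma\gamma,a))$. Since $B$ is tight and $\sigma'\iota=\tau'\iota=\id$,
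\[
f_\sigma(a)=\sigma'f_\rho(\iota a)=\tau'f_\rho(\iota a)=f_\tau(a).\qedhere
\]
\end{proof}

Elements of $\Pi(\Cl,A[\p])$ are the abstractions of elements of $A[\p]$ over $\Gamma\times\Cl$. The next lemma is therefore the clock irrelevance axiom.

\begin{lemma}
\label{lem:irrelevance}
Let $A$ be tight over $\Gamma$ and let $t$ be an element of $A[\p]$ over $\Gamma\times\Cl$. Then $t(\gamma,\lambda)=t(\gamma,\lambda')$ for all $\gamma\in\Gamma(E)$ and $\lambda,\lambda'\in E$.
\end{lemma}

\begin{proof}
Choose $n\ge\delta_E(\lambda),\delta_E(\lambda')$. Let $\sigma,\tau:E+\one n\to E$ be the identity on $E$ and send $\nu$ to $\lambda$ and $\lambda'$ respectively. Then $\sigma\iota_n=\tau\iota_n$, so
$t(\gamma,\lambda)=\sigma\,t(\iota_n\gamma,\nu)=\tau\,t(\iota_n\gamma,\nu)=t(\gamma,\lambda')$.
\end{proof}

\section{Delayed substitutions}
\label{sec:delayed}

Delayed substitutions let a type under $\later^\kappa$ refer to the values that delayed terms will deliver. Let $\Gamma'=(x_1:A_1,\dots,x_n:A_n)$ be a telescope of types over $\Gamma$. A delayed substitution $\xi:\Gamma\rightarrowtail^\kappa\Gamma'$ is a list $[x_1\gets t_1,\dots,x_n\gets t_n]$ with
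\[
\Gamma\vdash t_i:\later^\kappa[x_1\gets t_1,\dots,x_{i-1}\gets t_{i-1}].A_i.
\]
A type $A$ in context $\Gamma,\Gamma'$ gives a type $\later^\kappa\xi.A$ in context $\Gamma$, and a term $t:A$ gives a term $\nxt^\kappa\xi.t:\later^\kappa\xi.A$. For empty $\xi$ these are the constructions of Section~\ref{sec:syntax}.

In the equality rules below, $\mathsf{L}\xi.M$ stands both for $\later^\kappa\xi.M$ with $M$ a type and for $\nxt^\kappa\xi.M$ with $M$ a term.
\begin{align}
\mathsf{L}\xi[x\gets t].M&=\mathsf{L}\xi.M\tag{D1}\\
\mathsf{L}\xi[x\gets t,y\gets u]\xi'.M&=\mathsf{L}\xi[y\gets u,x\gets t]\xi'.M\tag{D2}\\
\mathsf{L}\xi[x\gets\nxt^\kappa\xi.t].M&=\mathsf{L}\xi.M[t/x]\tag{D3}\\
\mathsf{L}\xi.\mathsf{L}\xi'.M&=\mathsf{L}\xi'.\mathsf{L}\xi.M\tag{D4}\\
\nxt^\kappa\xi[x\gets t].x&=t\tag{D5}\\
\Id_{\later^\kappa\xi.A}(\nxt^\kappa\xi.t,\nxt^\kappa\xi.u)&=\later^\kappa\xi.\Id_A(t,u)\tag{D6}
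\end{align}
In (D1) $M$ does not depend on $x$, and in (D2) the type of $y$ does not depend on $x$. In (D4) both $\xi$ and $\xi'$ are delayed substitutions out of $\Gamma$.

\subsection{Delayed substitutions as functors}

To a semantic delayed substitution $\xi=(t_1,\dots,t_n)$ we associate the functor
\[
\bar\xi:\Gamma_\top\to(\Gamma.A_1\cdots A_n)_\top,\qquad
\bar\xi(\gamma)=(\gamma^-,t_1(\gamma),\dots,t_n(\gamma)),\qquad\bar\xi(\sigma)=\sigma^-,
\]
and we put
\[
\later^\kappa\xi.A=A\circ\bar\xi\qquad\qquad\nxt^\kappa\xi.t=t\circ\bar\xi.
\]
This is a definition by induction on $n$: an element of $A_{n+1}\circ\bar\xi$ is the same thing as a lift of $\bar\xi$ to the category of elements of $A_{n+1}$.

\begin{proposition}
\label{prop:delayed}
These operations preserve tightness, commute with reindexing and satisfy \textup{(D1)--(D6)}.
\end{proposition}

\begin{proof}
Tightness is Proposition~\ref{prop:closure}(1). All the functors involved leave the underlying function of a morphism unchanged, unless its codomain is sent to $\top$. To compare composites of such functors it is therefore enough to compare them on objects.

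For reindexing along $g$, both composites send $\gamma$ to $(g(\gamma)^-,\vec t\,(g(\gamma)))$. Rules (D1) and (D2) express that deleting or exchanging entries of $\xi$ deletes or exchanges the same entries of $\bar\xi(\gamma)$. Both sides of (D3) evaluate $M$ at $(\bar\xi(\gamma),t(\bar\xi(\gamma)))$.

For (D4), let $\xi=\vec t$ and $\xi'=\vec u$. The functor $\bar\xi$ sends $\tick_\gamma$ to $\tick_{\bar\xi(\gamma)}$, so $\bar\xi(\gamma)^-=\bar\xi(\gamma^-)$. The left side thus evaluates $M$ at
\[
(\bar\xi(\gamma)^-,\vec u(\gamma^-))=(\gamma^{--},\vec t\,(\gamma^-),\vec u(\gamma^-)).
\]
By symmetry the right side assigns the same values to the same variables.

Rule (D5) reads off the last entry of a tuple. Rule (D6) holds because $\Id$ is defined pointwise, by a formula that is also correct at $\top$.
\end{proof}

\citet{GDTT} also allow $\prev$ to be applied at a type $\later^\kappa\xi.A$. This needs no further structure. Over $\Gamma\times\Cl$, Lemma~\ref{lem:prev}(2) shows inductively that each $t_i$ is $\nxt^\q u_i$ for a unique $u_i$, and then $\later^\q\xi.A=\later^\q(A[\langle\id,\vec u\rangle])$.

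\section{Universes}
\label{sec:universes}

\subsection{Rules for universes}

For each finite set $\Delta$ of clocks in $\Gamma$ there is a type $\U_\Delta$. A term $t:\U_\Delta$ gives a type $\El(t)$ and, for $\Delta\subseteq\Delta'$, a term $\inc_{\Delta,\Delta'}(t):\U_{\Delta'}$. Figure~\ref{fig:universes} lists the codes and the equations, with most subscripts suppressed.

\begin{figure}[ht]
\begin{mathpar}
\inferrule{\Gamma\vdash A:\U_\Delta\\ \Gamma,x:\El(A)\vdash B:\U_\Delta}{\Gamma\vdash\overline\Pi(x:A).B:\U_\Delta}\and
\inferrule{\Gamma,\kappa:\clock\vdash A:\U_{\Delta,\kappa}\\ \kappa\notin\Delta}{\Gamma\vdash\overline\forall\kappa.A:\U_\Delta}\and
\inferrule{\Gamma\vdash A:\later^\kappa\U_\Delta\\ \kappa\in\Delta}{\Gamma\vdash\overline\later^\kappa A:\U_\Delta}
\end{mathpar}
\begin{align*}
\El(\inc\,t)&=\El(t)&
\inc(\inc\,t)&=\inc\,t\\
\El(\overline\Pi(x:A).B)&=\Pi(x:\El(A)).\El(B)&
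\inc(\overline\Pi(x:A).B)&=\overline\Pi(x:\inc\,A).\inc\,B\\
\El(\overline\forall\kappa.A)&=\forall\kappa.\El(A)&
\inc(\overline\forall\kappa.A)&=\overline\forall\kappa.\inc\,A\\
\El(\overline\later^\kappa(\nxt^\kappa\xi.A))&=\later^\kappa\xi.\El(A)&
\inc(\overline\later^\kappa A)&=\overline\later^\kappa(\nxt^\kappa[x\gets A].\inc\,x)
\end{align*}
\caption{Codes and their equations. There is also a code $\overline\Sigma$, with the same rules as $\overline\Pi$.}
\label{fig:universes}
\end{figure}

\subsection{Universes as subfamilies}

Let $\chi$ be a finite set of morphisms $\Gamma\to\Cl$. For $\gamma\in\Gamma(E)$ write $\chi(\gamma)=\{\kappa(\gamma)\mid\kappa\in\chi\}$, and define
\[
\Us_\chi(\gamma)=\{X\in\V(E)\mid X\text{ is tight and }\chi(\gamma)\text{ supports }X\}.
\]
Here $X$ is tight as a family over $yE$, and supported as a member of the presheaf $\V$. Call a family $A$ over $\Gamma$ \emph{$\chi$-small} if it is small and tight and $\chi(\gamma)$ supports $\code A(\gamma)$ for all $\gamma$.

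\begin{lemma}
\label{lem:universe}
\leavevmode
\begin{enumerate}
\item $\Us_\chi$ is a tight subfamily of $\V$. Moreover $\Us_\chi[g]=\Us_{\chi[g]}$, and $\Us_\chi\subseteq\Us_{\chi'}$ if $\chi\subseteq\chi'$.
\item The map $c\mapsto\El[c]$ is a bijection from elements of $\Us_\chi$ to $\chi$-small families, and it commutes with reindexing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X\in\Us_\chi(\gamma)$, then $\rho X$ is tight by Proposition~\ref{prop:closure}(1) and is supported by $\rho(\chi(\gamma))=\chi(\rho\gamma)$. So $\Us_\chi$ is a subfamily. If $\sigma\rho=\tau\rho$, then $\sigma$ and $\tau$ agree on $\chi(\rho\gamma)$ and hence act equally on $\Us_\chi(\rho\gamma)$. So $\Us_\chi$ is tight. The other two claims are immediate from the definition.

(2) A small family $A$ is tight if and only if all the families $\code A(\gamma)=A[\hat\gamma]$ are. One direction is closure under reindexing. For the other, the condition of Definition~\ref{def:tight} for $A$ at $\gamma$ is the condition for $A[\hat\gamma]$ at $\id$. Hence the bijection of Section~\ref{sec:families} restricts as stated.
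\end{proof}

We interpret $\U_\Delta$ as $\Us_\chi$, where $\chi$ interprets $\Delta$. We interpret $\El(c)$ as $\El[c]$, and $\inc(c)$ as $c$ itself.

\subsection{Codes for type operations}

By Lemma~\ref{lem:universe}(2), having a code is a property of a family. It holds automatically in a context all of whose clocks index the universe.

\begin{lemma}
\label{lem:generic}
Let $\Theta=\Cl^n.P_1\cdots P_m$ with each $P_i$ tight, and let $K$ be the set of the $n$ projections $\Theta\to\Cl$. Every small tight family $A$ over $\Theta$ is $K$-small.
\end{lemma}

\begin{proof}
A tuple in $\Cl^n$ is supported by the set of its entries. By Lemma~\ref{lem:tight}, applied $m$ times, $K(\theta)$ supports $\theta$ for every $\theta$ in $\Theta$. The morphism $\code A:\Theta\to\V$ preserves supports.
\end{proof}

\begin{proposition}
\label{prop:codes}
The following families over $\Gamma$ are $\chi$-small:
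\begin{enumerate}
\item $\Pi(A,B)$ and $\Sigma(A,B)$, if $A$ is $\chi$-small and $B$ is $\chi[\p]$-small;
\item $\Pi(\Cl,B)$, if $B$ is $(\chi[\p]\cup\{\q\})$-small;
\item $\later^\kappa[x\gets t].\El(x)$, if $\kappa\in\chi$ and $t$ is an element of $\later^\kappa\Us_\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
List $\chi$ as $\vec\kappa=(\kappa_1,\dots,\kappa_n)$, with $\kappa=\kappa_i$ in case (3). We use variable names for the semantic constructions defined so far, and write $K=k_1,\dots,k_n$ for the context $\Cl^n$. Consider the families
\begin{align*}
K,\ X:\Us_K,\ Y:\El(X)\to\Us_K&\ \vdash\ \Pi(x:\El(X)).\El(Y\,x)\quad\text{(and likewise $\Sigma$)}\\
K,\ Y:\forall k.\,\Us_{K,k}&\ \vdash\ \forall k.\El(Y[k])\\
K,\ Y:\later^{k_i}\Us_K&\ \vdash\ \later^{k_i}[x\gets Y].\El(x).
\end{align*}
All the families occurring on either side are tight, by Lemma~\ref{lem:universe} and Propositions~\ref{prop:closure} and~\ref{prop:delayed}. Those on the right are also small, so they are $K$-small by Lemma~\ref{lem:generic}. The families in the statement are their reindexings along $\langle\vec\kappa,\code A,\lambda\code B\rangle$, $\langle\vec\kappa,\lambda\code B\rangle$ and $\langle\vec\kappa,t\rangle$ respectively, where $\lambda$ denotes abstraction. These reindexings take $K$ to $\chi$, and so take $K$-small families to $\chi$-small ones.
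\end{proof}

We interpret $\overline\Pi$, $\overline\Sigma$, $\overline\forall$ and $\overline\later^\kappa$ as the unique codes of these families. The codes commute with reindexing because the families do.

\begin{proposition}
\label{prop:equations}
The equations of Figure~\ref{fig:universes} hold.
\end{proposition}

\begin{proof}
The first three equations in the left column hold by definition. The family $\El(\overline\later^\kappa t)$ has the value $\{\star\}$ if $\gamma^-=\top$, and otherwise the value $\El(t(\gamma))$, with $\sigma$ acting as $\sigma^-$. For $t=\nxt^\kappa\xi.A=A\circ\bar\xi$ this is $\El[A]\circ\bar\xi$, which gives the fourth.

In the right column, $\inc$ does not change the values of an element, and $\nxt^\kappa[x\gets A].\inc\,x$ has the same values as $A$. So the two sides of each equation decode to the same family, and they are equal by Lemma~\ref{lem:universe}(2).
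\end{proof}

\section{Interpreting the type theory}
\label{sec:interp}

Take the types to be the tight families. They are closed under reindexing and the core type formers by Proposition~\ref{prop:closure}. The rules of Figure~\ref{fig:core} hold by Lemmas~\ref{lem:fix}, \ref{lem:prev} and~\ref{lem:irrelevance}. Delayed substitutions are covered by Proposition~\ref{prop:delayed}, and universes by Lemma~\ref{lem:universe} and Propositions~\ref{prop:codes} and~\ref{prop:equations}. This proves the first statement of Theorem~\ref{thm:main}. We call the result the \emph{tight model}.

The passage from a model to an interpretation of syntax is the same here as for the original model. If \gdtt{} is presented with explicit substitutions, as a generalised algebraic theory, then its syntax is the initial model \citep{Cartmell} and the interpretation is the unique homomorphism. For syntax with named variables one uses the partial interpretation of annotated terms of \citet{Hofmann}, as outlined by \citet[Section~8]{BM}.

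The model is not degenerate. By Lemma~\ref{lem:generic} with $n=m=0$, every small constant presheaf has a code in $\Us_\emptyset$. This includes the natural numbers and the empty presheaf. In particular the type $\Pi(X:\U_\emptyset).\El(X)$ has no element over $1$ or over $\Cl$, so \gdtt{} is consistent, with or without a clock constant.

\section{Recovering invariance under clock introduction}
\label{sec:invariance}

Tight families need not be invariant. For example, $\iota_0:\emptyset\to\one0$ does not act injectively on $\Us_\emptyset$, since it forgets which set a family assigns to the empty time object. We now adjust the tight model to obtain the second statement of Theorem~\ref{thm:main}. The adjustment is uniform in the type formers.

Call a clock \emph{stopped} if it has no ticks left. Morphisms preserve stopped clocks. If $G$ has a stopped clock, then any morphism $E\to G$ extends to $E+E'$, by sending all of $E'$ to that clock. Let $\Gamma^\circ\subseteq\Gamma$ be the subpresheaf that agrees with $\Gamma$ at stages with a stopped clock and is empty elsewhere. We write $(-)^\circ$ also for the restriction of families, elements and morphisms. Note that
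\begin{equation}
\label{eq:restrict}
(\Gamma.A)^\circ=\Gamma^\circ.A^\circ\qquad\qquad(\Gamma\times\Cl)^\circ=\Gamma^\circ\times\Cl.
\end{equation}
Let $e:E\to E^+$ be the identity if $E$ has a stopped clock, and $\iota_0:E\to E+\one0$ otherwise.

\begin{lemma}
\label{lem:extend}
Let $A$ be a tight family over $\Gamma^\circ$. Then $A^+(\gamma)=A(e\gamma)$ defines a family over $\Gamma$ that is invariant under clock introduction and satisfies $(A^+)^\circ=A$ and $A^+[g]=(A[g^\circ])^+$. Each element of $A$ extends uniquely to an element of $A^+$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma(E)$. Since $E$ supports $e\gamma$, Lemma~\ref{lem:tight} shows that the action of a morphism on $A(e\gamma)$ depends only on its restriction to $E$. We may therefore let $\sigma:E\to F$ act on $A^+(\gamma)$ as any extension $\sigma^+:E^+\to F^+$ of $e\sigma$. This is functorial, since $\id$ is a choice of $\id^+$ and $\tau^+\sigma^+$ is a choice of $(\tau\sigma)^+$. The two equations are clear from the definition.

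For invariance, let $r:(E+\one n)^+\to E^+$ extend $e:E\to E^+$, so that $r(e\iota_n\gamma)=e\gamma$. Both $r\iota_n^+$ and $\iota_n^+r$ fix $E$ pointwise, and $E$ supports both $e\gamma$ and $e\iota_n\gamma$. By Lemma~\ref{lem:tight} the two composites act as identities on $A(e\gamma)$ and $A(e\iota_n\gamma)$ respectively. So $\iota_n$ acts bijectively on $A^+$.

An element $t$ of $A$ is extended by $\gamma\mapsto t(e\gamma)$. There is no other extension, because $e:\gamma\to e\gamma$ acts on $A^+$ as the identity.
\end{proof}

\begin{lemma}
\label{lem:orthogonal}
A family $A$ that is invariant under clock introduction is internally right orthogonal to $\Cl$.
\end{lemma}

\begin{proof}
Invariance is preserved by reindexing, so we may take $g=\id_\Gamma$. By Lemma~\ref{lem:prev}(1), elements of $A[\p]$ over $\Gamma\times\Cl$ correspond to elements of the functor $(\gamma,n)\mapsto A(\iota_n\gamma)$. The maps $\iota_n$ form a natural isomorphism to this functor from $(\gamma,n)\mapsto A(\gamma)$. Elements of the latter are constant in $n$, and so are just elements $t$ of $A$. Under this correspondence $t$ goes to $t[\p]$.
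\end{proof}

The same argument with $n$ held fixed gives orthogonality to each representable $y\one n$.

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:main}]
Take the types over $\Gamma$ to be the families $A^+$ with $A$ tight over $\Gamma^\circ$. By Lemmas~\ref{lem:extend} and~\ref{lem:orthogonal} they are closed under reindexing, invariant, and internally right orthogonal to $\Cl$. Restriction is a bijection from these types to the types of the tight model over $\Gamma^\circ$, and it is bijective on their elements. It commutes with reindexing and, by~\eqref{eq:restrict}, with both forms of context extension.

Define each operation by restricting its arguments, applying the operation of the tight model over $\Gamma^\circ$, and extending the resulting type or element. Then restriction preserves every operation. Each equality rule concludes with an equation between types or between elements of a type, and the equations for commuting with reindexing have the same form. If the premises of such a rule hold, they hold after restriction, so the restricted conclusion holds in the tight model. Since restriction is injective, the conclusion itself holds.
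\end{proof}

In this model the universes are still nested subfamilies, and a type still has at most one code in each of them. Its types are, up to isomorphism, exactly those of \citet{BM}, namely all the invariant families. To see this, let $B$ be invariant and suppose $\sigma\rho=\tau\rho$. The inclusion $i$ of the image of $\rho$ acts surjectively onto $B(\rho\gamma)$ and satisfies $\sigma i=\tau i$, so $B$ is tight. The action of $e$ is then an isomorphism $B\cong(B^\circ)^+$.

\end{document}
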